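\documentclass[10pt]{amsart}
\usepackage[margin=1.3in,letterpaper]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of Lewis's theorem on Hurwitz orbits]{A short proof of
Lewis's theorem on the Hurwitz action in $G(d,1,n)$ and $G(d,d,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis proved that in the groups $G(d,1,n)$ and $G(d,d,n)$, the Hurwitz orbit of
a reflection factorization of a Coxeter element is determined by the conjugacy
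classes of its factors. We give a short, self-contained proof, based on
following one vector through the factorization.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, and write $t^u := u^{-1}tu$. The \emph{Hurwitz move}
$\sigma_i$ and its inverse change a tuple $\bt = (t_1, \ldots, t_m) \in G^m$ in
positions $i$ and $i+1$ only, by the rules
\[
(t_i,\, t_{i+1}) \overset{\sigma_i}{\longmapsto} (t_{i+1},\, t_i^{\,t_{i+1}}),
\qquad
(t_i,\, t_{i+1}) \overset{\sigma_i^{-1}}{\longmapsto} (t_i t_{i+1} t_i^{-1},\, t_i).
\]
These moves generate the \emph{Hurwitz action} of the braid group on $G^m$. We
call two tuples in the same orbit \emph{equivalent}, and write $\bt \sim \bt'$.
Equivalent tuples have the same product and the same multiset of conjugacy
classes. Lewis and Reiner \cite[Conj.~6.3]{LR} conjectured that there is no
further invariant for reflection factorizations of a Coxeter element in a well
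generated complex reflection group. Lewis established this for the two infinite
families, and this note gives a simpler proof of his result.

\begin{main}[Lewis \cite{Lewis}]
Let $c$ be a Coxeter element of $G = G(d,1,n)$ or $G = G(d,d,n)$, where
$d, n \geq 2$. Two tuples of reflections of $G$ with product $c$ are equivalent
if and only if their multisets of conjugacy classes are equal.
\end{main}

The proof rests on one observation (Lemma~\ref{lem:extract}): if a product of
transposition-like reflections carries a basis vector $x$ to a vector $y$ on
another coordinate axis, then Hurwitz moves can make the reflection exchanging
$x$ and $y$ the first factor. With it we pull the standard generators out of a
factorization one at a time, and then split what is left into pairs of equal
reflections.

Section~\ref{sec:background} discusses earlier work and what we take from it.
Section~\ref{sec:CRG} describes the groups and their Coxeter elements, and
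Section~\ref{sec:proof} contains the proof. Section~\ref{sec:exceptionals}
comments briefly on the exceptional groups.

\section{Context and background}
\label{sec:background}

The Hurwitz orbits on tuples of transpositions in $\Symm_n$ are known
\cite{Kluitmann, BT}, as are the orbits in dihedral groups \cite{Berger, CLP}.
For Coxeter elements of well generated groups, Bessis \cite[Prop.~7.6]{Bessis}
proved that the shortest reflection factorizations form one orbit. Factorizations
of arbitrary length were treated by Lewis and Reiner \cite{LR} in finite Coxeter
groups, and by Wegener and Yahiatene \cite{WY} in all Coxeter groups.

The proof of the Main Theorem in \cite{Lewis} first lifts factorizations to an
infinite cover of $G$. The cover of $G(d,d,n)$ is the affine symmetric group, and
the theorem for $G(d,d,n)$ is deduced from that of \cite{WY} when $n \geq 3$ and
from that of \cite{LR} when $n = 2$. For $G(d,1,n)$, the proof combines the
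theorem of \cite{LR} for $\Symm_n$, results of \cite{LR} on the infinite dihedral
group, and a cabling argument. We know of no other proof for general $d$ and $n$.
Later work has gone beyond Coxeter elements, either for shortest factorizations
\cite{LW} or in real groups \cite{DL, Wegener}. The proof below stays inside $G$,
needs no separate dihedral case, and assumes no earlier result on the Hurwitz
action, not even for $\Symm_n$ or for shortest factorizations.

Several of its ingredients are borrowed. Shortening a path of transpositions by
Hurwitz moves is a familiar device in $\Symm_n$ \cite{BT, KanevIrr}, and so is the
Euclidean algorithm in dihedral groups. Lemma~\ref{lem:extract} combines the two;
its rank two case is essentially the result of \cite[\S4]{LR} quoted in
\cite[Rem.~3.2]{Lewis}. The plan of reducing to pairs of equal reflections and
then conjugating the pairs is that of \cite{LR, WY}. Lemmas~\ref{lem:moves}
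and~\ref{lem:pairs} are standard; for the latter see
\cite[Lems.~1.8, 1.9]{KanevWeyl}. Collecting the diagonal factors on the first
axis and comparing weights is taken from \cite[\S4.2]{Lewis}. Our contribution is
Lemma~\ref{lem:extract} in every rank, together with the observation that it
replaces both the covers and the theorems quoted in \cite{Lewis}.

\section{Complex reflection groups}
\label{sec:CRG}

\subsection{Basic definitions}

A general reference is \cite{LT}. The group $G(d,1,n)$ consists of the
$n \times n$ monomial matrices whose nonzero entries are $d$th roots of unity. We
call the product of these entries the \emph{weight} of the matrix. Weight is a
homomorphism, and its kernel is $G(d,d,n)$.

Let $e_1, \ldots, e_n$ be the standard basis of $\CC^n$. A \emph{point on axis
$i$} is a vector $ze_i$ with $z^d = 1$. Both groups act on the left on the $dn$
points and on the $n$ axes. Their reflections are of two kinds.
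\begin{itemize}
\item For points $x, y$ on different axes, the \emph{transposition-like}
reflection $(x \; y)$ is the linear involution that exchanges $x$ and $y$ and
fixes the other $n-2$ axes pointwise. It has weight $1$, so it lies in both
groups.
\item A \emph{diagonal} reflection multiplies one axis by a $d$th root of unity
$z \neq 1$ and fixes the others pointwise. It has weight $z$, so it lies only in
$G(d,1,n)$.
\end{itemize}
Conjugation preserves the kind and the weight of a reflection $t$, and $t^g$ acts
on the images under $g^{-1}$ of the axes on which $t$ acts. If a
transposition-like reflection $t$ moves a point $x$, then $t = (x \; tx)$.

Given a primitive $d$th root of unity $\omega$, put
\[
\delta := \diag(\omega, 1, \ldots, 1), \qquad
s_i := (e_i \;\, e_{i+1}), \qquad
r_a := (e_1 \;\, \omega^a e_2) \quad (a \in \ZZ).
\]
The $r_a$ are all the reflections that exchange axes $1$ and $2$, and $r_0 = s_1$.
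The product $r_a r_{a+\alpha} = \diag(\omega^{\alpha}, \omega^{-\alpha}, 1,
\ldots, 1)$ does not depend on $a$. Since Hurwitz moves preserve products, it
follows that
\begin{equation}
\label{eq:shift}
\sigma_1 (r_a,\, r_{a+\alpha}) = (r_{a+\alpha},\, r_{a+2\alpha}).
\end{equation}
The $s_i$ generate the permutation matrices. The conjugates of $\delta$ by these
matrices generate the diagonal subgroup of $G(d,1,n)$, and those of $r_0r_1$
generate the diagonal subgroup of $G(d,d,n)$. Hence
\begin{equation}
\label{eq:generators}
G(d,1,n) = \langle \delta, s_1, \ldots, s_{n-1} \rangle, \qquad
G(d,d,n) = \langle r_0, r_1, s_2, \ldots, s_{n-1} \rangle.
\end{equation}

\subsection{Coxeter elements}

As in \cite{Lewis}, a \emph{Coxeter element} is an element of order $h$ that has
an eigenvector lying on no reflecting hyperplane. The Coxeter number is
$h = d\ell$, where $\ell = n$ for $G(d,1,n)$ and $\ell = n-1$ for $G(d,d,n)$. The
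following description is well known (compare \cite{RRS}); we include a proof for
completeness.

\begin{lemma}
\label{lem:coxeter}
For a suitable primitive $d$th root of unity $\omega$, a Coxeter element $c$ of
$G$ is conjugate under $G(d,1,n)$ to
\begin{equation}
\label{eq:cox}
\delta s_1 \cdots s_{n-1} \ \text{ if } G = G(d,1,n), \qquad
r_0 r_1 s_2 \cdots s_{n-1} \ \text{ if } G = G(d,d,n).
\end{equation}
\end{lemma}

\begin{proof}
Let $cv = \zeta v$ with $v$ on no reflecting hyperplane. Thus the numbers $v_i^d$
are distinct, and for $G(d,1,n)$ they are nonzero. An element of $G$ that fixes
$v$ is therefore diagonal, with entry $1$ wherever $v_i \neq 0$. So it is the
identity: at most one entry remains, only in $G(d,d,n)$, and there the weight
determines it. Hence $\zeta$ has the same order $d\ell$ as $c$.

If $c$ sends axis $i$ to axis $j$, then $v_i^d = \zeta^d v_j^d$, and $\zeta^d$ has
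order $\ell$. Taking $x = e_i$ with $v_i \neq 0$, we see that
$x, cx, \ldots, c^{\ell-1}x$ lie on distinct axes and that
$c^\ell x = \zeta^\ell x$. For $G(d,1,n)$, use these points as a new basis and set
$\omega = \zeta^\ell$. For $G(d,d,n)$, precede them by a point on the remaining
axis and set $\omega = \zeta^{-\ell}$; as $c$ has weight $1$, it multiplies that
point by $\omega$. In the new basis, $c$ is given by \eqref{eq:cox}.
\end{proof}

Conjugation by an element of $G(d,1,n)$ is an automorphism of $G$ that preserves
the set of reflections. So from now on we take $c$ to be the element
\eqref{eq:cox}.

\section{Proof of the main result}
\label{sec:proof}

We need two standard facts about Hurwitz moves.

\begin{lemma}
\label{lem:moves}
Let $\bt$ be a tuple with product $g$.
\begin{enumerate}
\item[(a)] Every subsequence of $\bt$ is a prefix of an equivalent tuple.
\item[(b)] If $t$ is an entry of $\bt$ and $j \geq 0$, then some equivalent tuple
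begins with $t^{g^j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\sigma_i$ moves the entry in position $i+1$ to the left
without changing it. For (b), we may assume by (a) that $t = t_1$. Applying
$\sigma_1, \ldots, \sigma_{m-1}$ in turn makes the last entry
$t^{t_2 \cdots t_m} = t^g$. Bring this entry to the front by (a), and repeat.
\end{proof}

Call a tuple \emph{paired} if it has the form $(p_1, p_1, \ldots, p_k, p_k)$,
where $k \geq 0$ and the $p_i$ are transposition-like reflections.

\begin{lemma}
\label{lem:pairs}
Let $\bu$ be a tuple whose entries generate $G$. If $\bp$ and $\bp'$ are paired
tuples with the same multiset of conjugacy classes, then
$(\bu, \bp) \sim (\bu, \bp')$.
\end{lemma}

\begin{proof}
If $p^2 = 1$, then
\[
(u, p, p) \xrightarrow{\ \sigma_2\sigma_1\ } (p, p, u)
\xrightarrow{\ \sigma_1\sigma_2\ } (u, p^u, p^u).
\]
So a pair can be moved to any position with no entry changing its value, and it
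can be conjugated by a neighboring entry while all other entries stay the same.
We may therefore reorder the pairs of $\bp$ and conjugate each one by any word in
the entries of $\bu$, that is, by any element of $G$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:extract}
Let $\bt$ be a tuple of transposition-like reflections whose product sends a point
$x$ to a point $y$ on a different axis. Then some equivalent tuple begins with
$(x \; y)$.
\end{lemma}

\begin{proof}
Among all prefixes of all tuples equivalent to $\bt$, choose a shortest one
$(t_1, \ldots, t_k)$ whose product sends $x$ to $y$. It suffices to show that
$k = 1$. By Lemma~\ref{lem:moves}(a) and minimality,
\begin{itemize}
\item[$(*)$] no tuple equivalent to $(t_1, \ldots, t_k)$ has a proper subsequence
whose product sends $x$ to $y$.
\end{itemize}

Follow $x$ through the product, setting $x_i := t_{i+1} \cdots t_k\, x$. Each
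$t_i$ moves $x_i$, since otherwise we could delete $t_i$, contrary to $(*)$. For
$i < k$, the factor $t_i$ also moves $x_{i+1}$, since otherwise we could shift it
unchanged to position $i+1$ by $\sigma_i^{-1}$ and delete it there. But
$t_{i+1} = (x_i \; x_{i+1})$, so $t_i$ exchanges the same two axes as $t_{i+1}$.
Thus all $k$ factors exchange the same two axes, which we may number $1$ and $2$.
As $x$ and $y$ lie on different axes, $k$ is odd.

Suppose that $k \geq 3$, and write
$(t_1, t_2, t_3) = (r_a,\, r_{a+\alpha},\, r_{a+\alpha+\beta})$ with
$a, \alpha, \beta \in \ZZ$. By \eqref{eq:shift}, Hurwitz moves on this triple
change the differences according to
\[
\sigma_1^{\pm1} \colon (\alpha, \beta) \mapsto (\alpha,\, \beta \mp \alpha),
\qquad
\sigma_2^{\pm1} \colon (\alpha, \beta) \mapsto (\alpha \pm \beta,\, \beta).
\]
The Euclidean algorithm therefore leads to $\alpha = 0$ or $\beta = 0$. Two
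adjacent factors are then equal and can both be deleted, contrary to $(*)$. Hence
$k = 1$.
\end{proof}

\begin{corollary}
\label{cor:path}
For $1 \leq i < n$, let $u_i$ be a reflection that exchanges axes $i$ and $i+1$.
Every tuple of transposition-like reflections with product $u_1 \cdots u_{n-1}$ is
equivalent to $(u_1, \ldots, u_{n-1}, \bp)$ for some paired tuple $\bp$.
\end{corollary}

\begin{proof}
The product $u_i \cdots u_{n-1}$ sends $e_i$ to $u_i e_i$, and
$u_i = (e_i \;\, u_ie_i)$. So Lemma~\ref{lem:extract} brings $u_1$ to the front,
then $u_2$ to the front of the remaining factors, and so on. The factors left
after $u_{n-1}$ multiply to the identity. If $p$ is the first of them, then those
after it multiply to $p$, so Lemma~\ref{lem:extract} makes the next factor equal
to $p$ as well. The factors after this pair again multiply to the identity, and we
repeat until none are left.
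\end{proof}

We now prove the Main Theorem. The ``only if'' direction is immediate from the
definition of a Hurwitz move. For the converse, let $\bt$ and $\bt'$ be reflection
factorizations of $c$ with the same multiset of conjugacy classes.

\subsection{The group $G(d,d,n)$}

Here $c = r_0r_1s_2 \cdots s_{n-1}$ multiplies $e_1$ by $\omega \neq 1$ and
permutes axes $2, \ldots, n$ in a single cycle. Some factor of $\bt$ must move
$e_1$, and so exchanges axis $1$ with another axis. Its conjugate by a suitable
power of $c$ exchanges axes $1$ and $2$. By Lemma~\ref{lem:moves}(b), we may thus
assume that $\bt$ begins with some $r_a$. Since $r_0r_1 = r_ar_{a+1}$, the other
factors multiply to $r_{a+1}s_2 \cdots s_{n-1}$. Corollary~\ref{cor:path} and then
\eqref{eq:shift} give
\[
\bt \sim (r_a, r_{a+1}, s_2, \ldots, s_{n-1}, \bp)
\sim (r_0, r_1, s_2, \ldots, s_{n-1}, \bp)
\]
with $\bp$ paired. The same holds for $\bt'$, with a paired tuple $\bp'$ that must
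have the same multiset of conjugacy classes as $\bp$. By \eqref{eq:generators} and
Lemma~\ref{lem:pairs}, $\bt \sim \bt'$. \qed

\subsection{The group $G(d,1,n)$}

Here $c = \delta s_1 \cdots s_{n-1}$ permutes all the axes in a single cycle. If
$\bt$ has a diagonal factor, then by Lemma~\ref{lem:moves}(b) we may assume that
$\bt$ begins with a diagonal reflection on axis $1$. The product of the other
factors permutes the axes just as $c$ does, so the step can be repeated on them.
We arrive at diagonal reflections $\delta_1, \ldots, \delta_k$ on axis $1$,
followed by transposition-like reflections. Comparing weights gives
$\delta_1 \cdots \delta_k = \delta$, so the transposition-like factors multiply to
$s_1 \cdots s_{n-1}$. By Corollary~\ref{cor:path},
\[
\bt \sim (\delta_1, \ldots, \delta_k, s_1, \ldots, s_{n-1}, \bp)
\]
with $\bp$ paired. Each $\delta_i$ is determined by its weight, and hence by its
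conjugacy class. The $\delta_i$ commute, so Hurwitz moves reorder them freely.
Thus $\bt'$ is equivalent to a tuple with the same prefix
$(\delta_1, \ldots, \delta_k, s_1, \ldots, s_{n-1})$, followed by a paired tuple
$\bp'$ with the same multiset of conjugacy classes as $\bp$. Since
$\delta_1 \cdots \delta_k = \delta$, the prefix generates $G$ by
\eqref{eq:generators}. By Lemma~\ref{lem:pairs}, $\bt \sim \bt'$. \qed

\section{Exceptional groups}
\label{sec:exceptionals}

Among the exceptional groups, the conjecture of Lewis and Reiner is known for the
real ones \cite{LR} and for $G_4$, $G_5$ and $G_6$ \cite{Peterson, GLRS}. The
proofs of Lemmas~\ref{lem:moves} and~\ref{lem:pairs} work in any group, the latter
for pairs of involutions. Lemma~\ref{lem:extract}, however, depends on the system
of axes permuted by $G$. The exceptional groups are primitive and have no such
system, so the present argument does not apply to them.

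\end{document}
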